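\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\clran}{\overline{\operatorname{ran}}\,}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\N}{\mathbb N_0}
\newcommand{\T}{\mathbb T}

\begin{document}
\title{Outer Factorizations by Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Dritschel--Woerdeman criterion for outer
factorization of an operator valued trigonometric polynomial in several
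variables.  Its only tool is Kre\u{\i}n's description of a Schur
complement as a squared distance.  Rosenblum's theorem is recovered, and
the two variable form of the criterion is sharpened to an equivalence.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Fej\'er and Riesz, a trigonometric polynomial of degree
$n$ that is nonnegative on the unit circle $\T$ equals $|p|^2$ for an
outer polynomial $p$ of degree at most $n$.  Rosenblum \cite{Ro} showed
that Hilbert space operators may be allowed as coefficients.  On the
torus $\T^d$ the statement fails, even for scalars and even if sums of
squares of the given degree are admitted \cite{Ru}.  Without a bound on
the degree, sums of squares are available for strictly positive
polynomials \cite{D} and for nonnegative matrix polynomials in two
variables \cite{DKMV}.  A single square of the right degree requires a
further condition.  Geronimo and Woerdeman \cite{GW} found the condition
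for a scalar factor with no zeros in the closed bidisk.

For operator coefficients and any number of variables, Dritschel and
Woerdeman \cite[Theorem~4.1]{DW} proved that $Q$ has a factor of the
right degree, outer in a suitable sense, exactly when $Q$ can be read
off from the difference $Y$ of two Schur complements of the Toeplitz
operator $T_Q$.  The work in their proof lies in a lemma on $3\times3$
triangular operator factorizations \cite[Lemma~2.2]{DW}.  That lemma is
proved by constructing several auxiliary factorizations and comparing
them through isometries.  It depends on a $2\times2$ version, which in
turn uses the parametrization of positive block matrices by
contractions.  We know of no other proof of the criterion.  Accounts of
the Schur complement method may be found in \cite{BW,DR}.

The purpose of this note is to prove the same theorem without any of
these lemmas.  If $T_Q=A^*A$, the quadratic form of a Schur complement
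of $T_Q$ is the squared distance from $Af$ to a subspace, and this holds
for \emph{every} choice of $A$.  We use it twice.  The choice
$A=T_Q^{1/2}$ produces the coefficients of the factor $P$ by one
orthogonal projection.  The choice $A=T_P$ then shows, by the theorem of
Pythagoras, that $P$ is outer in the required sense.

The distance formula is due to Kre\u{\i}n \cite{Kr} (see also
\cite{AT}), and we include its proof.  The idea of obtaining $P$ by
factoring $Y$ comes from \cite{DW}.  The subspace onto which we project
is an innovation space of the kind used in prediction theory \cite{HL},
and Rosenblum's proof also takes place in the closed range of
$T_Q^{1/2}$; see \cite[Section~2]{DR}.

Section 2 contains the notation and the distance formula.  In Section 3
we check that in one variable the criterion is always met.  Section 4
begins with the main result, Theorem~\ref{multi}, whose proof uses only
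Section 2.  After it we deduce Rosenblum's theorem, turn the two
variable result \cite[Theorem~4.3]{DW} into an equivalence, and confirm
by an example the suspicion in \cite{DW} that the two notions of
outerness used there differ.

\section{An auxiliary result on Schur complements}

Let $\cH$ be a Hilbert space and $H^2=H^2_{\cH}(\mathbb D^d)
=\bigoplus_{k\in\N^d}z^k\cH$.  Operators on $H^2$ are regarded as
matrices indexed by $\N^d$ with entries in $\mathbf L(\cH)$, the bounded
operators on $\cH$.  For $\Lambda\subseteq\N^d$ let
$\Lambda^c=\N^d\setminus\Lambda$, and let $\Pi_\Lambda$ be the
projection onto $\bigoplus_{k\in\Lambda}z^k\cH$.  All projections are
orthogonal.  An operator $X$ is \emph{supported in} $\Lambda$ if
$X=\Pi_\Lambda X\Pi_\Lambda$; it is then identified with the matrix
$(X_{jk})_{j,k\in\Lambda}$.

Throughout, $n=(n_1,\ldots,n_d)\in\N^d$,
\[
  K=\prod_{i=1}^d\{0,\ldots,n_i\},\qquad K'=K\setminus\{n\},
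\]
and $Q(z)=\sum_{k\in K-K}Q_kz^k$ has coefficients in $\mathbf L(\cH)$
and satisfies $Q(z)\ge0$ on $\T^d$.  Multiplication by $Q$, compressed
to $H^2$, is the Toeplitz operator $T_Q=(Q_{j-k})\ge0$.  For an analytic
polynomial $P$ we have $T_Pf=Pf$, so that $Q=P^*P$ on $\T^d$ implies
$T_Q=T_P^*T_P$.

The \emph{Schur complement} $S(\Lambda)$ is the largest operator $X$
supported in $\Lambda$ with $0\le X\le T_Q$.  The next lemma shows that
it exists.  For a bounded operator $A$ on $H^2$ put
\[
  \cR_A(\Lambda)=\clran(A\Pi_{\Lambda^c}).
\]

\begin{lemma}[Kre\u{\i}n]\label{krein}
Suppose $T_Q=A^*A$, and let $F$ be the projection onto $\cR_A(\Lambda)$.
Then $S(\Lambda)=A^*(I-F)A$; that is,
\begin{equation}\label{dist}
  \langle S(\Lambda)f,f\rangle=\dist\bigl(Af,\cR_A(\Lambda)\bigr)^2,
  \qquad f\in H^2.
\end{equation}
\end{lemma}

\begin{proof}
The operator $A^*(I-F)A$ lies between $0$ and $T_Q$ and vanishes on
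$\ran\Pi_{\Lambda^c}$, so it is one of the competitors $X$.  For any
competitor and any $g\in\ran\Pi_{\Lambda^c}$,
\[
  \langle Xf,f\rangle=\langle X(f-g),f-g\rangle\le\|Af-Ag\|^2 .
\]
The infimum of the right side over $g$ is $\|(I-F)Af\|^2$.
\end{proof}

The criterion is expressed through the operator, supported in $K$, and
the column
\[
  Y=S(K)-S(K'),\qquad Z_K=(z^{n-k})_{k\in K}.
\]
Subtracting two instances of the lemma gives, whenever $T_Q=A^*A$,
\begin{equation}\label{Y}
  Y=A^*E_AA,\quad\text{where $E_A$ is the projection onto }
  \cD_A=\cR_A(K')\ominus\cR_A(K).
\end{equation}
Note that $\cR_A(K')$ is the closed span of $\cR_A(K)$ and $A(z^n\cH)$.

\section{The one variable case}

This section is not needed for Theorem~\ref{multi}.  Let $T_i$ denote
multiplication by $z_i$ on $H^2$ and write $\tau_iX=T_iXT_i^*$.  If $X$
is supported in $K$, then
\[
  Z_K^*XZ_K=\sum_{j,k}X_{jk}z^{j-k},\qquad z\in\T^d.
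\]
We denote the sum on the right by $\sigma(X)$.  It makes sense for every
finitely supported $X$, and $\sigma(\tau_iX)=\sigma(X)$.

The first identity below is the banded case of
\cite[Proposition~3.1]{DW}, where it is derived from a matrix completion
theorem.

\begin{proposition}\label{one}
If $d=1$, then $T_Q-S(K)=\tau_1(T_Q-S(K'))$, and $Z_K^*YZ_K=Q(z)$ on
$\T$.
\end{proposition}

\begin{proof}
By \eqref{dist}, $\langle(T_Q-S(\Lambda))f,f\rangle$ is the supremum
over $g\in\ran\Pi_{\Lambda^c}$ of
\[
  \varphi(f,g)=2\operatorname{Re}\langle f,T_Qg\rangle
  -\langle T_Qg,g\rangle .
\]
Here $g$ runs over $z^nH^2$ when $\Lambda=K'$, and over $T_1z^nH^2$ when
$\Lambda=K$.  For $g\in z^nH^2$ the function $Qg$ is analytic, so
$T_QT_1g=T_1T_Qg$ and $\varphi(f,T_1g)=\varphi(T_1^*f,g)$.  This proves
the first identity, which may be rewritten as
\[
  Y=(1-\tau_1)T_Q-(1-\tau_1)S(K').
\]
The matrix $(1-\tau_1)T_Q$ consists of row $0$ and column $0$ of $T_Q$,
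so $\sigma$ sends it to $Q$.  The other term is sent to $0$.
\end{proof}

\section{Outer polynomials in several variables}

We come to the main result.  The inclusions \eqref{inc1} and
\eqref{inc2} are the notion of outerness adopted in
\cite[Theorem~4.1]{DW}.

\begin{theorem}[\cite{DW}]\label{multi}
For $Q$, $K$, $Y$ and $Z_K$ as in Section~2, conditions (i) and (ii) are
equivalent.
\begin{enumerate}[(i)]
\item $Q=P^*P$ on $\T^d$ for some $P(z)=\sum_{k\in K}P_kz^k$,
  $P_k\in\mathbf L(\cH)$, such that
  \begin{gather}
    \ran(\Pi_{K^c}T_P\Pi_{\{n\}})\subseteq
      \clran(\Pi_{K^c}T_P\Pi_{K^c}),\label{inc1}\\
    \ran P_k\subseteq\clran P_0,\qquad k\in K.\label{inc2}
  \end{gather}
\item $Z_K^*YZ_K=Q(z)$ for all $z\in\T^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with two remarks on an arbitrary polynomial
$P=\sum_{k\in K}P_kz^k$.  First, $Z_K^*YZ_K=P(z)^*P(z)$ as soon as
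\begin{equation}\label{gram}
  Y=(P_{n-j}^*P_{n-k})_{j,k\in K},\qquad\text{that is,}\qquad
  Y=T_P^*\Pi_{\{n\}}T_P .
\end{equation}
Second, for $h\in\cH$ we have
\begin{equation}\label{split}
  T_P(z^nh)=z^nP_0h+r_h,\qquad r_h:=\Pi_{K^c}T_P(z^nh).
\end{equation}
The space $\ran\Pi_{K^c}$ is invariant under $T_P$.  Hence both $r_h$
and $\cR_{T_P}(K)$ are orthogonal to $z^n\cH$, and \eqref{inc1} says
that $r_h\in\cR_{T_P}(K)$ for all $h$.

(i) $\Rightarrow$ (ii).  Take $A=T_P$ in \eqref{Y}.  By \eqref{split}
and \eqref{inc1}, $\cD_A=z^n\,\clran P_0$.  By \eqref{inc2}, therefore,
$E_AT_P=\Pi_{\{n\}}T_P$.  Thus \eqref{gram} holds, and
$Z_K^*YZ_K=P^*P=Q$.

(ii) $\Rightarrow$ (i).  Take $A=T_Q^{1/2}$ in \eqref{Y}.  The
projection $E_A$ maps $\cR_A(K')$ onto $\cD_A$ and annihilates
$\cR_A(K)$, so the operator $h\mapsto E_AA(z^nh)$ from $\cH$ to $\cD_A$
has dense range.  Its polar decomposition provides an isometry
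$V:\cD_A\to\cH$.  Define
\[
  P_kh=VE_AA(z^{n-k}h),\qquad k\in K,\ h\in\cH.
\]
Then $\clran P_0=V\cD_A$, which gives \eqref{inc2}.  Moreover \eqref{Y}
gives \eqref{gram}, so $P^*P=Z_K^*YZ_K=Q$ on $\T^d$.  We may now apply
\eqref{dist} with $T_P$ in place of $A$.  Since $S(K')$ vanishes on
$z^n\cH$,
\begin{align*}
  \|P_0h\|^2&=\langle Yz^nh,z^nh\rangle=\langle S(K)z^nh,z^nh\rangle\\
  &=\dist\bigl(z^nP_0h+r_h,\cR_{T_P}(K)\bigr)^2
   =\|P_0h\|^2+\dist\bigl(r_h,\cR_{T_P}(K)\bigr)^2 .
\end{align*}
The last distance must be zero, and this is \eqref{inc1}.
\end{proof}

The rest of the section concerns consequences of the theorem.

\begin{corollary}[\cite{Ro}]
If $d=1$, then $Q=P^*P$ on $\T$ for a polynomial $P$ of degree at most
$n$, with coefficients in $\mathbf L(\cH)$, that is outer in the usual
sense: $\clran T_P=H^2_{\cM}(\mathbb D)$ for a closed subspace
$\cM\subseteq\cH$.
\end{corollary}

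\begin{proof}
Proposition~\ref{one} gives (ii).  Take $P$ as in (i), and let
$\cM=\clran P_0$.  By \eqref{inc1}, $z^n(P-P_0)h\in z^{n+1}\clran T_P$,
so the constant function $P_0h$ lies in $\clran T_P$.  This space is
shift invariant and hence contains $H^2_{\cM}(\mathbb D)$.  The opposite
inclusion follows from \eqref{inc2}.
\end{proof}

Now let $d=2$.  For $a,b\in\{0,1\}$ put
\[
  K_{ab}=\{k\in\N^2: k_1<n_1+a,\ k_2<n_2+b\},
\]
so that $K_{11}=K$, and let $S_0=S(K_{00})$, $S_1=S(K_{01})$,
$S_2=S(K_{10})$.  In \cite[Theorem~4.3]{DW} the identities below are
shown to imply (i), while their necessity is obtained under a different
outerness hypothesis (see also the comment in \cite[Section~10]{Kn}).
No change of hypothesis is needed.

\begin{theorem}\label{two}
When $d=2$, the conditions of Theorem~\ref{multi} hold if and only if
\begin{gather}
  S(K')=S_1+S_2-S_0,\label{eq1}\\
  T_Q-S(K)=\tau_1(T_Q-S_1)+\tau_2(T_Q-S_2)-\tau_1\tau_2(T_Q-S_0).
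  \label{eq2}
\end{gather}
\end{theorem}

\begin{proof}
For sufficiency we argue as in \cite{DW}.  The identities give
\[
  Y=(1-\tau_1)(1-\tau_2)T_Q-(1-\tau_1)S_1-(1-\tau_2)S_2
    +(1-\tau_1\tau_2)S_0 .
\]
The first term has entry $Q_{j-k}$ where
$\min(j_1,k_1)=\min(j_2,k_2)=0$, and zero elsewhere.  Each difference
$j-k$ occurs at exactly one such place, so $\sigma$ sends this term to
$Q$.  It sends the other terms to $0$, and (ii) follows.

Conversely, let $P$ be as in (i).  Write $\cR=\cR_{T_P}$,
$\cM=\clran P_0$, $H^2_{\cM}=H^2_{\cM}(\mathbb D^2)$ and
$\Omega=n+\N^2$.  Let $\Lambda$ be $K_{ab}$ or $K'$, and in the latter
case put $a=b=1$.  We have seen that $z^n\cM\subseteq\cR(K')$.  Also
$z^m\cR(K')\subseteq\cR(K)$ for $m\in\N^2\setminus\{0\}$.  Together with
\eqref{inc2}, these facts give
\[
  \Pi_{\Omega\setminus\Lambda}H^2_{\cM}\subseteq\cR(\Lambda)
  \subseteq\Pi_{\Lambda^c}H^2_{\cM},
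  \qquad\text{whence}\qquad
  \cR(\Lambda)=\Pi_{\Omega\setminus\Lambda}H^2_{\cM}
  \oplus\Pi_{\Omega^c}\cR(\Lambda).
\]
Let $\cA_i$ be the closure of $\Pi_{\Omega^c}T_P(z_i^{n_i}H^2)$,
$i=1,2$.  These two spaces are orthogonal, since their exponents lie in
the disjoint strips $\{k_1\ge n_1,\,k_2<n_2\}$ and
$\{k_1<n_1,\,k_2\ge n_2\}$.  On $z_i^{n_i}H^2$ the shift $T_i$ commutes
with $\Pi_{\Omega^c}$.  Since
$\ran\Pi_{K_{ab}^c}=z_1^{n_1+a}H^2+z_2^{n_2+b}H^2$ and
$\Pi_{\Omega^c}T_P(z^n\cH)=0$, we obtain
\[
  \cR(\Lambda)=\Pi_{\Omega\setminus\Lambda}H^2_{\cM}
  \oplus T_1^a\cA_1\oplus T_2^b\cA_2 .
\]

On $z_i^{n_i}H^2$ the shift $T_i$ also commutes with $T_P^*$, because
$P$ has degree at most $n_i$ in $z_i$.  So if $F_i$ is the projection
onto $\cA_i$ and $X_i=T_P^*F_iT_P$, Lemma~\ref{krein} yields
\begin{equation}\label{five}
  T_Q-S(\Lambda)=T_P^*\Pi_{\Omega\setminus\Lambda}T_P
  +\tau_1^aX_1+\tau_2^bX_2 .
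\end{equation}
For $\Lambda\ne K$ the first term on the right is
$C=T_P^*\Pi_\Omega T_P$.  For $\Lambda=K$ it is
$(\tau_1+\tau_2-\tau_1\tau_2)C$, by the same commutation and the formula
$\Pi_{\Omega\setminus\{n\}}=(\tau_1+\tau_2-\tau_1\tau_2)\Pi_\Omega$.
Substituting \eqref{five}, we find that both sides of \eqref{eq1} equal
$T_Q-C-\tau_1X_1-\tau_2X_2$, and that both sides of \eqref{eq2} equal
$(\tau_1+\tau_2-\tau_1\tau_2)C+\tau_1X_1+\tau_2X_2$.
\end{proof}

The hypothesis under which \eqref{eq1} and \eqref{eq2} are derived in
\cite{DW} is that $Q=P^*P$, where $P=\sum_{k\in K}P_kz^k$ satisfies
\begin{equation}\label{strong}
  \ran(\Pi_{\Lambda^c}T_P\Pi_\Lambda)\subseteq
  \clran(\Pi_{\Lambda^c}T_P\Pi_{\Lambda^c})
\end{equation}
for a list of sets $\Lambda$ that includes $K_{00}$, $K'$ and $K$.  For
these sets, \eqref{dist} and \eqref{strong} give
$S(\Lambda)=T_P^*\Pi_\Lambda T_P$.  Hence \eqref{gram} holds, and with
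it (ii).  Thus Theorem~\ref{two} contains \cite[Theorem~4.3]{DW}.

Finally, \eqref{inc1} and \eqref{inc2} do not imply \eqref{strong}.
Take $n=(1,1)$, $\cH=\mathbb C^2$ and
\[
  P(z)=\begin{pmatrix}1-2z_2&z_1\\0&0\end{pmatrix}.
\]
Condition \eqref{inc2} is clear, and we identify $\ran P_0$ with
$\mathbb C$.  Each $r_h$ is a linear combination of
\[
  z_1z_2^2=z_1\cdot z_2^2\qquad\text{and}\qquad
  z_1^2z_2=(1-2z_2)\cdot z_1^2z_2+z_1\cdot2z_1z_2^2 .
\]
Both lie in $\ran(T_P\Pi_{K^c})$, so \eqref{inc1} holds.  On the other
hand, \eqref{strong} for $\Lambda=K_{00}=\{0\}$ would place $z_2$ in
$\clran T_P$, whereas every function in that space vanishes at
$(0,\frac12)$.

\end{document}
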